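# A short self-contained proof that simulation-based tests of high-dimensional means have the correct size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Zheng, Zhou and Zhou proved that the maximum test of a high-dimensional mean, calibrated by Gaussian simulation from the sample covariance, has the correct asymptotic size under arbitrary correlations. We prove their theorem in full, for studentized and non-studentized statistics and for one and two samples. The proof uses one integration by parts, one Taylor expansion in a single variable, and a second-moment computation. It quotes no high-dimensional central limit theorem or anti-concentration inequality. It needs no Gaussian comparison inequality and no estimate of any off-diagonal sample covariance.

## 1. The theorem

Write $\|x\|=\max_k|x_k|$. Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$. Their law and the dimension $p\ge2$ may depend on $n$. Put

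$$\bar X=\frac1n\sum_iX_i,\qquad \hat\Sigma=\frac1n\sum_i(X_i-\bar X)(X_i-\bar X)^{\mathsf T},\qquad \hat\sigma_k^2=\hat\Sigma_{kk}.$$

Let $W_0=\sqrt n\,\bar X$. Given the data, let $W_1,W_2,\dots$ be independent $N(0,\hat\Sigma)$ vectors. Define

$$T_\ell=\|W_\ell\|\quad\text{(non-studentized)},\qquad\text{or}\qquad T_\ell=\max_k\frac{|W_{\ell k}|}{\hat\sigma_k}\quad\text{(studentized)}.$$

If some $\hat\sigma_k$ is zero, divide by 1 instead. This event will have probability tending to zero, so the convention is immaterial.

Fix $\alpha\in(0,1)$. The test rejects the hypothesis $\mathbb EX_1=0$ when $T_0>\hat c$, where

$$\hat F(t)=\mathbb P(T_1\le t\mid X_1,\dots,X_n),\qquad \hat c=\inf\{t:\hat F(t)\ge1-\alpha\}.$$

**Theorem 1** ([1, Theorem 1]). *Suppose that $\mathbb EX_1=0$ and that the variances $\sigma_k^2=\mathbb EX_{1k}^2$ are bounded away from $0$ and $\infty$. Assume one of the following, with positive constants independent of $n$.*

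*(i) $\max_k\mathbb E|X_{1k}/\sigma_k|^r\le K_0^r$ for some $r\ge4$, and $p=O(n^{r/2-1-\delta})$ for some $\delta>0$.*

*(ii) $\max_k\mathbb E\exp(K_1|X_{1k}/\sigma_k|^\gamma)\le K_2$ for some $\gamma\in[1/2,2]$, and $\log p=o(n^{1/7})$.*

*Then $\mathbb P(T_0>\hat c)\to\alpha$ for both versions of the test.*

This is the main theorem of [1]. We also prove its two-sample form [1, Theorem 3]. The separate results of [1] on power and screening are not treated here.

Put $L=\log(np)$. We handle (i) and (ii) together through the following statement.

**Theorem 2.** *Suppose that $\mathbb EX_1=0$ and that, for constants $c,K>0$,*

$$\min_k\sigma_k^2\ge c,\quad \max_k\mathbb E|X_{1k}|^3\le K,\quad L^7=o(n),\quad \max_{i\le n}\|X_i\|=o_P\!\left(\frac{\sqrt n}{L^{3/2}}\right).\tag{H}$$

*Then $\mathbb P(T_0>\hat c)\to\alpha$ for both versions of the test. The same holds if $\hat F$ is replaced by the empirical distribution function of $T_1,\dots,T_B$, where $B\to\infty$ at any rate.*

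**Proof that Theorem 2 implies Theorem 1.** The first three conditions in (H) are immediate.

Under (i), $L=O(\log n)$ and $\mathbb E\max_i\|X_i\|^r=O(np)=O(n^{r/2-\delta})$. Hence $\max_i\|X_i\|=O_P(n^{1/2-\delta/r})$, which gives the fourth condition.

Under (ii), Markov's inequality and a union bound give $\max_i\|X_i\|=O_P(L^{1/\gamma})=O_P(L^2)$. Finally, $L^2=o(\sqrt n/L^{3/2})$ because $L^7=o(n)$. ∎

## 2. Previous work and what is new

### Known results

The Gaussian approximation behind [1] is due to Chernozhukov, Chetverikov and Kato [2]. For light-tailed coordinates with arbitrary correlations, their error bound $(L^7/n)^{1/8}$ was improved to $(L^7/n)^{1/6}$ in [3], to $(L^5/n)^{1/6}$ in [4], and to $(L^5/n)^{1/4}$ in [5].

In 2026, Gao and Zhang [6] reached the rate $n^{-1/3}$. Lopes and Masini [7] and Chernozhukov, Chetverikov, Kato and Koike [8] then reached $n^{-1/2}$. These rates hold up to logarithmic factors. Vijaykumar [9] relaxed the lower bound on the variances. Kock and Preinerstorfer [10] showed that $r/2-1$ is the critical growth exponent for Gaussian approximation under $r$ moments.

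### The established proof

The simplest route to Theorem 1 that I know of in the literature is the one surveyed in [11, Section 3]. Besides truncation and the handling of studentization, it has four components. The table shows what becomes of each.

| Component | Established route | This paper |
|---|---|---|
| Anti-concentration of Gaussian maxima | A density formula for the maximum [12], or Nazarov's argument with facets and surface measure [13, 14] | One integration by parts |
| Gaussian approximation | A smoothed indicator composed with a soft maximum, two smoothing scales, and bounds on arrays of third partial derivatives [2, 3] | One smoothing scale and one scalar third derivative |
| Comparison of $N(0,\hat\Sigma)$ with $N(0,\Sigma)$ | A further Gaussian interpolation [5, 12] | Not needed |
| Concentration of $\hat\Sigma$ | All $p^2$ entries | The diagonal, and only for studentizing |

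The article [1] likewise invokes [2] and an entrywise bound on $\hat\Sigma-\Sigma$. The sharper results [5–8] require more elaborate arguments, such as iterated replacement or derivative estimates near the boundary of a rectangle.

### What is new

The contribution is the proof. I claim no new rate, and the weaker hypothesis (H) is a by-product. The proof rests on three observations.

1. **Convexity gives anti-concentration.** Integrating by parts along the gradient is the standard way to obtain densities in Malliavin calculus [15]. For a maximum, the singular second-derivative term has a favourable sign and can be dropped.

2. **It suffices to compare expected maxima.** The distribution function of $U$ is the right derivative of $t\mapsto\mathbb E\max(t,U)$, so no indicator has to be smoothed. Lindeberg replacement for a soft maximum comes from Chatterjee [16]. Using the soft-maximum weights to keep the maximum over coordinates outside the expectation is an idea from [2].

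3. **Two simulated copies replace covariance estimation.** This is Hoeffding's device [17], developed for the bootstrap by Bücher and Kojadinovic [18]. Here it only changes the dimension from $p$ to $2p$.

I have not found the proof of Lemma 3, or this route to Theorem 1, in the literature.

Apart from calculus and elementary moment inequalities, we use two textbook facts. First, a centered Gaussian vector $Z\in\mathbb R^d$ with coordinate variances at most $v$ satisfies

$$\mathbb E\|Z\|\le\sqrt{2v\log(2d)}.\tag{1}$$

This follows by optimizing $\lambda>0$ in $e^{\lambda\mathbb E\|Z\|}\le 2d\,e^{\lambda^2v/2}$. Second, Bernstein's inequality states that independent centered variables with $|V_i|\le R$ and $\mathbb EV_i^2\le v$ satisfy

$$\mathbb P\Big(\Big|\frac1n\sum_iV_i\Big|>x\Big)\le2\exp\Big(-\frac{nx^2}{2v+2Rx/3}\Big)\qquad(x>0).\tag{2}$$

We need (2) only for studentizing.

## 3. Two lemmas

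**Lemma 3.** *Let $Z\in\mathbb R^d$ be centered Gaussian, with all coordinate variances at least $c>0$. Then the distribution function of $\|Z\|$ is Lipschitz with constant $\mathbb E\|Z\|/c$.*

**Proof.** Write $Z=Ag$ with $g$ standard Gaussian, and let $a_1,\dots,a_{2d}$ be the rows of $A$ and of $-A$. Put $M(x)=\max_j a_j\cdot x$, so that $M(g)=\|Z\|$. Let $u(x)$ be the first $a_j$ attaining this maximum. Then $x\cdot u(x)=M(x)$ and $\sum_ku_k(x)^2\ge c$.

Fix an interval $I=(t,t+h)$, and set

$$H(s)=\min\{(s-t)_+,h\},\qquad v(x)=H(M(x))\,u(x).$$

On any line parallel to the $k$th axis, $M$ is convex and piecewise linear, with slope $u_k$ off finitely many points. On that line, $v_k$ is therefore bounded and piecewise linear, with slope $\mathbf 1\{M\in I\}\,u_k^2$ off finitely many points. Its jumps are upward, because $H(M)$ is continuous and nonnegative and the slope of $M$ increases.

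Let $\varphi$ be the standard normal density. Integrating by parts along the line and dropping the jumps gives

$$\int x_kv_k\,\varphi(x_k)\,dx_k=\int\varphi\,dv_k\ \ge\ \int\mathbf 1\{M\in I\}\,u_k^2\,\varphi(x_k)\,dx_k .$$

Integrate over the other coordinates and sum over $k$. This yields

$$c\,\mathbb P(\|Z\|\in I)\le\mathbb E[g\cdot v(g)]=\mathbb E\big[H(\|Z\|)\,\|Z\|\big]\le h\,\mathbb E\|Z\|.$$

Since $I$ was an arbitrary bounded open interval, the lemma follows. ∎

**Lemma 4.** *Let $\xi_1,\dots,\xi_n\in\mathbb R^d$ be independent and centered. Put $S=n^{-1/2}\sum_i\xi_i$, and let $Z\sim N(0,\operatorname{Cov}S)$. Let $\tau\ge1$ and $\psi(y)=|y|^3e^{2|y|/\tau}$. Suppose that $\operatorname{Var}S_j\ge c>0$ and $\mathbb E\psi(\xi_{ij})\le K$ for all $i,j$. Then, with $D=\log(2d+1)$,*

$$\sup_t\big|\mathbb P(\|S\|\le t)-\mathbb P(\|Z\|\le t)\big|\le C\left(\frac{\tau D^{3/2}}{\sqrt n}+\frac{\sqrt{nD}}{\tau^2}\right)^{1/2},$$

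*where $C$ depends only on $c$ and $K$.*

**Proof.** Fix $t$, put $\beta=\sqrt n/\tau$, and define

$$f(w)=\frac1\beta\log\Big(e^{\beta t}+\sum_{j=1}^d\big(e^{\beta w_j}+e^{-\beta w_j}\big)\Big).$$

The sum has $2d+1$ terms, so

$$0\le f(w)-\max(t,\|w\|)\le D/\beta.\tag{3}$$

*Expansion.* Normalize these $2d+1$ terms to probabilities. Given $x\in\mathbb R^d$, let $y$ take the corresponding values $0,x_j,-x_j$ with these probabilities. Write $\langle\cdot\rangle$ for the average over $y$. The probabilities depend on $w$ but not on $x$, and

$$f(w+x/\sqrt n)=f(w)+\beta^{-1}\kappa(1/\tau),\qquad\text{where }\kappa(s)=\log\langle e^{sy}\rangle .$$

The derivative $\kappa'''(s)$ is the third central moment of $y$ under the law tilted by $e^{sy}$. Hence, for $0\le s\le1/\tau$,

$$|\kappa'''(s)|\le8\,\frac{\langle|y|^3e^{sy}\rangle}{\langle e^{sy}\rangle}\le8\,\langle|y|^3e^{|y|/\tau}\rangle\,\langle e^{|y|/\tau}\rangle\le8\,\langle\psi(y)\rangle.$$

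The second inequality uses Jensen's inequality $1/\langle e^{sy}\rangle\le\langle e^{-sy}\rangle$. The third holds because two increasing functions of $|y|$ have nonnegative covariance.

Now $\kappa(0)=0$, while $\kappa'(0)=\langle y\rangle$ is linear in $x$ and $\kappa''(0)=\langle y^2\rangle-\langle y\rangle^2$ is quadratic in $x$. Taylor's theorem therefore gives

$$\big|f(w+x/\sqrt n)-Q_w(x)\big|\le\frac{4}{3\sqrt n\,\tau^2}\sum_{j=1}^dq_j(w)\,\psi(x_j).\tag{4}$$

Here $Q_w$ is a polynomial of degree at most two, and $q_j(w)$ is the sum of the two probabilities with index $j$. In particular, $\sum_jq_j(w)\le1$.

*Replacement.* Let $\zeta_i\sim N(0,\operatorname{Cov}\xi_i)$ be independent of each other and of all the $\xi$'s. Their coordinate variances are at most $K^{2/3}$ and $\tau\ge1$, so $\mathbb E\psi(\zeta_{ij})\le C$.

Replace $\xi_i$ by $\zeta_i$, one index at a time. At step $i$, condition on

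$$w=n^{-1/2}\Big(\sum_{l<i}\zeta_l+\sum_{l>i}\xi_l\Big).$$

The conditional means of $Q_w(\xi_i)$ and $Q_w(\zeta_i)$ agree. By (4), this step changes the expectation of $f$ by at most $C/(\sqrt n\,\tau^2)$. Summing over $i$ and using (3), we obtain, for every $t$,

$$\big|\mathbb E\max(t,\|S\|)-\mathbb E\max(t,\|Z\|)\big|\le\Delta:=\frac{\tau D}{\sqrt n}+\frac{C\sqrt n}{\tau^2}.\tag{5}$$

*Differencing.* Let $G$ and $F$ be the distribution functions of $\|S\|$ and $\|Z\|$. By Lemma 3 and (1), $F$ is Lipschitz with constant $\Lambda=C\sqrt D$. Every integrable $U$ satisfies

$$\mathbb E\max(t+h,U)-\mathbb E\max(t,U)=\int_t^{t+h}\mathbb P(U\le s)\,ds.$$

So (5) gives, for $h>0$,

$$G(t)\le\frac1h\int_t^{t+h}G\le\frac1h\int_t^{t+h}F+\frac{2\Delta}h\le F(t)+\Lambda h+\frac{2\Delta}h .$$

The interval $[t-h,t]$ gives the matching lower bound. Taking $h=\sqrt{\Delta/\Lambda}$ yields $|G(t)-F(t)|\le3\sqrt{\Lambda\Delta}$, which is the claim. ∎

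## 4. Proof of Theorem 2

Below, $n$ is large and $C$ denotes constants independent of $n$.

### Step 1: Truncation

By (H), we can choose $\varepsilon=\varepsilon_n\to0$ so slowly that $\varepsilon^6\ge L^7/n$ and the event

$$\Omega=\Big\{\max_i\|X_i\|\le\tau\Big\},\qquad\text{where }\tau=\varepsilon\sqrt n/L^{3/2},$$

has probability tending to one. Then

$$\frac{\tau L^{3/2}}{\sqrt n}=\varepsilon,\qquad\frac{\sqrt{nL}}{\tau^2}=\frac{(L^7/n)^{1/2}}{\varepsilon^2}\le\varepsilon.\tag{6}$$

In particular, $\tau\to\infty$. Put

$$b_k=\mathbb E\big[X_{1k}\mathbf 1\{|X_{1k}|\le\tau\}\big],\qquad Y_{ik}=X_{ik}\mathbf 1\{|X_{ik}|\le\tau\}-b_k,\qquad s_k^2=\mathbb EY_{1k}^2 .$$

The vectors $Y_i$ are i.i.d. and centered, and $X_i=Y_i+b$ for all $i$ on $\Omega$.

Since $\mathbb EX_{1k}=0$ and $\mathbb E|X_{1k}|^3\le K$, we have $|b_k|\le K/\tau^2$ and $0\le\sigma_k^2-s_k^2\le K/\tau+b_k^2$. Hence

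$$|Y_{ik}|\le C\tau,\qquad\mathbb E|Y_{ik}|^3\le C,\qquad C^{-1}\le s_k^2\le C,\qquad\sqrt n\,\|b\|\le C\varepsilon/\sqrt L.\tag{7}$$

In the studentized case, divide the $k$th coordinates of $X_i$, $Y_i$ and $b$ by $s_k$. This leaves the test unchanged and preserves (7). So in that case we may assume that every $s_k=1$.

### Step 2: Gaussian approximation

Let $e_{i0}=1$. Let $e_{i1},e_{i2}$, for $i\le n$, be independent standard normal variables, independent of the data. We may realize the first two simulated vectors as

$$W_\ell=n^{-1/2}\sum_ie_{i\ell}(X_i-\bar X),\qquad\ell=1,2.$$

Define

$$S_\ell=n^{-1/2}\sum_ie_{i\ell}Y_i,\qquad\ell=0,1,2.$$

Let $Z\sim N(0,\operatorname{Cov}Y_1)$ and $F(t)=\mathbb P(\|Z\|\le t)$. By Lemma 3 and (1), both $F$ and $F^2$ are Lipschitz with constant $C\sqrt L$.

We apply Lemma 4 *without conditioning on the data*. Its moment hypothesis holds because, by (7),

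$$\mathbb E\psi(e_{i\ell}Y_{ik})\le\mathbb E|Y_{ik}|^3\cdot\mathbb E\big[|e_{i\ell}|^3\exp(C|e_{i\ell}|)\big]\le C.$$

Each $S_\ell$ has the covariance of $Z$. The vector $(S_1,S_2)\in\mathbb R^{2p}$ is also a normalized sum of $n$ independent centered vectors. Since $\mathbb E[e_{i1}e_{i2}]=0$, it has the covariance of two independent copies of $Z$. Lemma 4 and (6) now give, uniformly in $t$,

$$\mathbb P(\|S_\ell\|\le t)=F(t)+o(1),\qquad\mathbb P\big(\max(\|S_1\|,\|S_2\|)\le t\big)=F(t)^2+o(1).\tag{8}$$

By (1) and Markov's inequality, it follows that $\|S_\ell\|=O_P(\sqrt L)$.

### Step 3: Centering and sample variances

We claim that

$$\|W_\ell-S_\ell\|=o_P(L^{-1/2})\quad(\ell=0,1,2),\qquad\max_k|\hat\sigma_k^2-s_k^2|=o_P(1/L).\tag{9}$$

On $\Omega$ we have

$$W_0-S_0=\sqrt n\,b,\qquad W_\ell-S_\ell=-\Big(\frac1n\sum_ie_{i\ell}\Big)S_0\quad(\ell=1,2).$$

The norms of these vectors are $O(\varepsilon/\sqrt L)$ and $O_P(\sqrt{L/n})$, respectively. This proves the first part of (9).

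Also on $\Omega$,

$$\hat\sigma_k^2-s_k^2=\frac1n\sum_i(Y_{ik}^2-s_k^2)-\frac{S_{0k}^2}n.$$

The last term is $O_P(L/n)=o_P(1/L)$, uniformly in $k$. By (7), the centered variables $Y_{ik}^2-s_k^2$ are bounded by $C\tau^2$ and have variance at most $C\tau^2$. For fixed $\eta\in(0,1)$, (2) and a union bound give

$$\mathbb P\Big(\max_k\Big|\frac1n\sum_i(Y_{ik}^2-s_k^2)\Big|>\frac\eta L\Big)\le2p\exp\Big(-\frac{n\eta^2}{C\tau^2L^2}\Big)\le2\exp\Big(L-\frac{\eta^2L}{C\varepsilon^2}\Big)\to0.$$

This proves the second part.

### Step 4: The critical value

By (9) and $\|S_\ell\|=O_P(\sqrt L)$, both versions of the statistic satisfy

$$T_\ell=\|S_\ell\|+o_P(L^{-1/2}),\qquad\ell=0,1,2.$$

Moving $t$ by $o(L^{-1/2})$ changes $F(t)$ and $F(t)^2$ by $o(1)$. So (8) implies, uniformly in $t$,

$$\mathbb P(T_\ell\le t)=F(t)+o(1),\qquad\mathbb P(T_1\le t,\ T_2\le t)=F(t)^2+o(1).\tag{10}$$

Given the data, $T_1$ and $T_2$ are independent with distribution function $\hat F$. Therefore

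$$\mathbb E\big(\hat F(t)-F(t)\big)^2=\mathbb P(T_1\le t,\ T_2\le t)-2F(t)\,\mathbb P(T_1\le t)+F(t)^2\to0,\tag{11}$$

again uniformly in $t$.

Fix $0<\eta<\min(\alpha,1-\alpha)$. Since $F$ is continuous, there are nonrandom $t_\pm$, depending on $n$, with $F(t_\pm)=1-\alpha\pm\eta$. By (11), with probability tending to one,

$$\hat F(t_-)<1-\alpha<\hat F(t_+),$$

and then $t_-\le\hat c\le t_+$. Applying (10) with $\ell=0$ gives

$$\alpha-\eta-o(1)\le\mathbb P(T_0>\hat c)\le\alpha+\eta+o(1).$$

As $\eta$ is arbitrary, $\mathbb P(T_0>\hat c)\to\alpha$.

Finally, the empirical distribution function $\hat F_B$ of $T_1,\dots,T_B$ satisfies $\mathbb E(\hat F_B(t)-\hat F(t))^2\le1/(4B)$. So if $B\to\infty$, then $\mathbb E(\hat F_B(t)-F(t))^2\to0$ uniformly in $t$, and the same argument applies. ∎

## 5. Two samples

Let $X_1',\dots,X_m'$ be a second i.i.d. sample, independent of the first, with $m\asymp n$. Primes denote the quantities built from it, using independent multipliers. Put

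$$\theta=\sqrt{\frac m{n+m}},\qquad\theta'=\sqrt{\frac n{n+m}}.$$

The two-sample tests of [1] are those of Section 1 with $W_\ell$ and $\hat\sigma_k^2$ replaced by

$$\widetilde W_\ell=\theta W_\ell-\theta'W_\ell',\qquad\widetilde\sigma_k^2=(\theta\hat\sigma_k)^2+(\theta'\hat\sigma_k')^2.$$

**Theorem 5.** *Suppose that $\mathbb EX_1=\mathbb EX_1'$ and that each sample, after subtracting this mean, satisfies (H). Then both two-sample tests have rejection probability tending to $\alpha$.*

This contains [1, Theorem 3]. If (i) or (ii) is imposed on the uncentered variables, then the means are bounded, so the verification of (H) in Section 1 still applies after centering.

**Proof.** Subtracting the common mean leaves the tests unchanged. Since $m\asymp n$, we can truncate both samples at one level $\tau$ as in Step 1. Put

$$\widetilde S_\ell=\theta S_\ell-\theta'S_\ell',\qquad\widetilde s_k^2=(\theta s_k)^2+(\theta's_k')^2.$$

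In the studentized case, divide coordinate $k$ of both samples by $\widetilde s_k$, in place of the rescaling in Step 1. We have

$$\widetilde S_\ell=\frac1{\sqrt{n+m}}\Big(\sqrt{\frac mn}\sum_{i\le n}e_{i\ell}Y_i-\sqrt{\frac nm}\sum_{j\le m}e'_{j\ell}Y_j'\Big).$$

The two weights are bounded. The three vectors $\widetilde S_\ell$ share a covariance matrix with diagonal entries $\widetilde s_k^2$, and $\widetilde S_1$ and $\widetilde S_2$ are uncorrelated. So Lemma 4, with $n+m$ summands, gives (8) for the $\widetilde S_\ell$, where $Z$ now has this covariance.

Step 3 does not use the normalization $s_k=1$, so it applies to each sample. By the triangle inequality, (9) holds for $\widetilde W_\ell-\widetilde S_\ell$ and $\widetilde\sigma_k^2-\widetilde s_k^2$. Step 4 then applies without change. ∎
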